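\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\assume}{\kw{assume}\ }
\newcommand{\require}{\kw{require}\ }
\newcommand{\halt}{\kw{halt}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\tick}{\mathit{tick}}
\newcommand{\differ}{\mathit{differ}}
\newcommand{\Sim}{\mathit{Sim}}

\begin{document}
\title{Equivalence of Free Program Schemes with Equality, Recursion, or Finite Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Equivalence of Free Program Schemes}
\institute{}
\maketitle

\begin{abstract}
A program scheme is a program over uninterpreted functions and predicates. It is
free if each of its control paths can be executed. Whether equivalence of free
schemes is decidable is a question that goes back to Paterson. In this paper, we
answer it negatively in three settings: Strong equivalence is undecidable for free
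schemes with one recursive procedure, and for free flowchart schemes with one
equality test. For free flowchart schemes with neither feature, equivalence over
finite domains is undecidable. We do not settle strong equivalence for the latter
class, which is Paterson's original question, but we prove that it is
Ackermann-hard, already on a fragment that we show to be decidable. The reductions
adapt an encoding of numbers by sweeps of disequalities that was developed for
Temporal Stream Logic. A free scheme cannot enforce a disequality on its own run,
so for strong equivalence we enforce it by letting two runs merge when it fails.
\end{abstract}

\section{Introduction}

Program schemes~\cite{LPP70} are a classical model for reasoning about the control
structure of a program independently of its data. All functions and predicates are
uninterpreted. A compiler that reorders calls to a library of pure functions, for
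instance, is correct for every implementation of the library if the old and the new
program are equivalent as schemes. Luckham, Park, and Paterson showed that
equivalence of flowchart schemes is undecidable~\cite{LPP70}.

Their proof uses the interpretation as a memory: The scheme evaluates a test,
evaluates the same test again later, and relies on getting the same answer.
Paterson~\cite{Paterson67} therefore introduced \emph{free} schemes, in which every
control path is executable and hence no answer is known in advance. Many questions
about free schemes reduce to questions about their control graphs. A free flowchart
scheme halts under all interpretations, for example, exactly if no cycle is
reachable. Equivalence has resisted such a treatment. It is decidable for several
subclasses~\cite{Paterson67,Sabelfeld90,Danicic07} and for free recursion schemes
with a single variable~\cite{AMP73}, but the general question has been open since
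the introduction of free schemes.

In this paper, we show that freeness does not make equivalence decidable in three
standard settings. Strong equivalence, i.e., equivalence under all
interpretations, is undecidable for free schemes with a single recursive procedure
over global variables. It is also undecidable for free flowchart schemes with a
single equality test, which is executed at most once. For plain free flowchart
schemes, equivalence under all \emph{finite} interpretations is undecidable, and so
is halting under all finite interpretations. To the best of our knowledge, all of
these problems were open. Since freeness itself is undecidable~\cite{Paterson67},
it matters that our reductions produce free schemes on every input.

Our starting point is the encoding of numbers that Finkbeiner, Heim, and Passing
use to prove undecidability of Temporal Stream Logic (TSL) modulo uninterpreted
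functions~\cite{FHP22}. They move a pointer through the terms
$z, f(z), f^2(z), \dots$ and record one disequality in each step. Taken together,
these disequalities turn an uninterpreted predicate into a comparison of numbers.
We use such \emph{sweeps} to obtain inequalities: A number $y$ exceeds $r$ exactly
if it differs from each of $0,\dots,r$.

A TSL formula can simply demand a disequality. A free scheme cannot, since it has
to admit every path. We therefore compare two runs that agree on all variables
except one, called $m$. In place of demanding $x \neq y$, we execute
\[ \kw{if}\ p(t,m)\ \kw{then}\ m := x\ \kw{else}\ m := y, \]
where $t$ is a fresh time stamp. If $x=y$, the two runs merge and stay merged. If
$x \neq y$, a suitable interpretation keeps them apart. Thus, the runs can end with
different results only if all disequalities hold, although neither run learns
whether they do. With sweeps, this yields counters that may lose value. One further
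inequality detects the losses, and each of the three settings provides it in a
different way.

For strong equivalence of plain free flowchart schemes, we fall short of deciding
Paterson's question. We prove that the problem is Ackermann-hard, so no algorithm
for it runs in primitive recursive time. We are not aware of an earlier
non-elementary lower bound. The bound holds for a syntactic fragment, the
\emph{clocked} schemes, for which we show equivalence to be decidable.

\section{Preliminaries}

We consider function and predicate symbols that include a constant $z$ and unary
function symbols $f$ and $g$. An \emph{algebra} consists of a nonempty domain and a
total function for every function symbol. An \emph{interpretation} extends an
algebra with a relation for every predicate symbol. It is \emph{finite} if its
domain is. In the \emph{term algebra}, the domain consists of the ground terms and
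each of them denotes itself. Its extensions are the \emph{Herbrand
interpretations}. An \emph{atom} is a predicate symbol applied to ground terms.
Every assignment of truth values to atoms defines a Herbrand interpretation.

We rely on three published results. A \emph{two-counter machine} has counters
$c_1,c_2$, initially zero, and finitely many labeled instructions. These have the
form ``increment $c_i$ and go to $l$'', ``if $c_i=0$ go to $l$, otherwise decrement
$c_i$ and go to $l'$'', or ``stop''. We assume that machines clear both counters
before they stop.

\begin{proposition}[\cite{Minsky67}]\label{prop:minsky}
It is undecidable whether a two-counter machine stops.
\end{proposition}

A \emph{reset program} is a finite control graph over finitely many counters,
initially zero. Its nodes are nondeterministic choices, increments, decrements that
block at zero, resets to zero, and $\halt$. Reaching $\halt$ is the coverability
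problem of reset Petri nets.

\begin{proposition}[\cite{Schnoebelen10}]\label{prop:reset}
Deciding whether a reset program can reach $\halt$ is Ackermann-hard.
\end{proposition}

A \emph{term program} is a finite nondeterministic control graph whose variables
range over ground terms and whose edges carry assignments $x := \tau$ or guards
$\tau \neq \tau'$.

\begin{proposition}[\cite{MRS05}]\label{prop:mrs}
Given a term program, a node, and an equation between terms, it is decidable
whether the equation holds whenever the node is reached.
\end{proposition}

\section{Free Program Schemes}

We first define flowchart schemes and their two extensions. Afterwards, we define
freeness and the two notions of equivalence.

\begin{definition}[Program Scheme]
A \emph{flowchart scheme} is a finite control graph with an entry node over
finitely many variables, which initially hold $z$. Its nodes are assignments
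$x := \tau$ with one successor, tests $p(\tau_1,\dots,\tau_n)$ with one successor
for each outcome, and nodes $\halt(\tau)$ that output the value of $\tau$.
A scheme \emph{with equality} may also contain tests $\tau = \tau'$.
A \emph{recursive scheme} consists of a main flowchart and finitely many
procedures. These are flowcharts over the same global variables, connected by call
and return nodes.
\end{definition}

A \emph{path} is a finite or infinite sequence of consecutive edges that starts at
the entry node and in which every return leads back to the matching call. An
interpretation determines the outcomes of the tests and thus a unique maximal path,
its \emph{run}. We write schemes in the usual notation of while programs.

\begin{definition}[Freeness]
A scheme is \emph{free} if each of its paths is a prefix of the run under some
interpretation.
\end{definition}

A path determines a ground term for every variable at every step, and hence an atom
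for every predicate test. A scheme without equality is free if no path tests an
atom twice, because the outcomes along a path then extend to a Herbrand
interpretation.

\begin{example}
The scheme $\kw{while}\ p(x)\ \kw{do}\ x := f(x);\ \halt(x)$ is free, as it tests
the distinct atoms $p(z), p(f(z)), \dots$. If we reset $x$ to $z$ after the loop
and execute the loop again, the scheme is no longer free: Both loops must make the
same number of iterations.
\end{example}

\begin{definition}[Equivalence]
Two schemes \emph{agree} under an interpretation if both runs are infinite or both
halt with the same output. They are \emph{strongly equivalent} if they agree under
all interpretations, and \emph{finitely equivalent} if they agree under all finite
interpretations.
\end{definition}

\section{Encoding Counters in Free Schemes}\label{sec:encoding}

In this section, we encode counters in two steps. First, we simulate them, with
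possible losses, by programs that can only test for disequality. Then, we translate
such programs into pairs of free schemes.

\subsection{Disequality Programs}

\begin{definition}[Disequality Program]
A \emph{disequality program} is a flowchart, possibly with procedures, over
variables that range over $\mathbb{N}$ and are initially $0$. Its nodes are
assignments $x := e$, nondeterministic choices $*$ with two successors, assumptions
$\assume e \neq e'$ with one successor, and $\halt$. Expressions $e,e'$ have the
form $0$, $y$, or $y+1$ for a variable $y$.
\end{definition}

A path determines the values of all variables, whether or not its assumptions hold.
We call it \emph{valid} if all of them hold. Disequality programs have no
decrement, but the sweep of~\cite{FHP22} provides a lossy one. For an auxiliary
variable $j$, let $\dec(y)$ be the fragment
\[ j := 0;\ \assume j \neq y;\
   \kw{while}\ {*}\ \kw{do}\ \{\, j := j+1;\ \assume j \neq y \,\};\ y := j. \]

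\begin{lemma}\label{lem:sweep}
If $y$ holds $n$, then the values of $y$ after valid paths through $\dec(y)$ are
exactly the numbers $r<n$.
\end{lemma}
\begin{proof}
The path with $r$ iterations sets $y$ to $r$. It is valid exactly if
$n \notin \{0,\dots,r\}$. \qed
\end{proof}

To make losses visible, we use a budget variable $b$, as is usual for lossy counter
machines~\cite{Mayr03}. For a two-counter machine $M$, the fragment $\Sim(M)$
replaces the instructions of $M$ as follows:
\begin{itemize}
\item ``Increment $c_i$ and go to $l$'' becomes
      $\dec(b);\ c_i := c_i+1;\ \kw{goto}\ l$.
\item ``If $c_i=0$ go to $l$, otherwise decrement $c_i$ and go to $l'$'' becomes a
      choice between $c_i := 0;\ \kw{goto}\ l$ and
      $\dec(c_i);\ b := b+1;\ \kw{goto}\ l'$.
\item ``Stop'' leaves the fragment.
\end{itemize}
Intuitively, every deviation from $M$ lowers $b+c_1+c_2$, and nothing raises this
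sum. The proof of the next lemma is in Appendix~\ref{app:budget}.

\begin{lemma}\label{lem:budget}
Let $\Sim(M)$ be entered with $b=N$ and $c_1=c_2=0$.
\begin{enumerate}
\item If a valid path leaves $\Sim(M)$ with $b \geq N$, then $M$ stops.
\item If $M$ stops, then for some $N$ there is a valid path that leaves $\Sim(M)$
      with $b=N$ and assigns and compares only numbers in $\{0,\dots,N\}$.
\end{enumerate}
\end{lemma}

\subsection{From Disequality Programs to Free Schemes}

We represent the number $n$ by the term $f^n(z)$. Accordingly, for an expression
$e$ of the form $0$, $y$, or $y+1$, let $\hat e$ be $z$, $y$, or $f(y)$,
respectively. Given a disequality program $D$, we add two variables $t$ and $m$ and
a binary predicate $p$, and replace the nodes of $D$ as follows:
\[
\begin{array}{l@{\quad}c@{\quad}l}
x := e & \mapsto & x := \hat e\\
* & \mapsto & t := g(t);\ \text{branch on } p(t,z)\\
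\assume e \neq e' & \mapsto &
   t := g(t);\ \kw{if}\ p(t,m)\ \kw{then}\ m := \hat e\ \kw{else}\ m := \hat e'\\
\halt & \mapsto & \halt(m).
\end{array}
\]
Calls and returns are kept. The scheme $S_0(D)$ executes $m := z$ before entering
the result, and $S_1(D)$ executes $m := g(z)$. The two schemes differ in this
assignment only.

\begin{example}
Let $D$ be $x := x+1;\ \assume x \neq y;\ \halt$. Consider a Herbrand
interpretation in which $p(g(z),z)$ is true and $p(g(z),g(z))$ is false. Then
$S_0(D)$ outputs $f(z)$ and $S_1(D)$ outputs $z$. If we delete the increment, the
assumption fails. Both outcomes of the test remain possible, but both schemes now
output $z$ under every interpretation.
\end{example}

Suppose that an assumption on a path compares the numbers $n$ and $n'$. We say that
it is \emph{separated} in an algebra if $f^n(z)$ and $f^{n'}(z)$ denote different
elements. A separated assumption holds. In the term algebra, the converse is true
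as well.

\begin{lemma}\label{lem:merge}
Let $D$ be a disequality program.
\begin{enumerate}
\item Under every interpretation, the runs of $S_0(D)$ and $S_1(D)$ follow the same
      path $\pi$ of $D$ and agree on all variables other than $m$. If $\pi$ reaches
      $\halt$ and the final values of $m$ differ, then all assumptions on $\pi$ are
      separated.
\item Let $\pi$ be a path of $D$ to $\halt$. Consider an algebra in which
      $z,g(z),g^2(z),\dots$ are pairwise different and all assumptions on $\pi$ are
      separated. It extends to an interpretation under which both runs follow $\pi$
      and end with different values of $m$.
\end{enumerate}
\end{lemma}

The time stamp $t$ ensures that no atom is tested twice. Together with
Lemma~\ref{lem:merge}, this gives the following correspondence. Both results are
proved in Appendix~\ref{app:merge}.

\begin{theorem}[Disequality Programs to Free Schemes]\label{thm:translation}
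For every disequality program $D$, the schemes $S_0(D)$ and $S_1(D)$ are free. They
are strongly equivalent if, and only if, $D$ has no valid path to $\halt$.
\end{theorem}

\section{Undecidability of Free Scheme Equivalence}

By Lemma~\ref{lem:budget}, it remains to choose a budget $N$ and to check
$b \geq N$ after the simulation. A sweep over $0,\dots,N-1$ would do so. In a free
flowchart scheme, however, the interpretation decides when a loop ends, so it can
cut this sweep short. We present three ways around this obstacle. The proofs are in
Appendix~\ref{app:undecidability}.

With recursion, the call stack can fix the length of the sweep. Let
$D_{\mathit{rec}}$ be the program $\kw{call}\ R;\ \halt$, where the body of $R$ is
\[ \kw{if}\ {*}\ \kw{then}\ \{\, b := b+1;\ \kw{call}\ R;\
   \assume k \neq b;\ k := k+1 \,\}\ \kw{else}\ \Sim(M). \]
The nested calls build up the budget, and the returns perform the sweep. The stack
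is only used as a counter that first grows and then shrinks.

\begin{theorem}[Undecidability with Recursion]\label{thm:recursion}
Strong equivalence of free recursive schemes is undecidable. This holds for schemes
without equality that have one procedure with one recursive call and use only the
symbols $z,f,g,p$.
\end{theorem}

With equality, we can move the sweep to the beginning. Let $D_{\mathit{eq}}$ be
\[ \kw{while}\ {*}\ \kw{do}\ \{\, b := b+1;\ \assume b \neq 0 \,\};\
   \Sim(M);\ \halt. \]
For $i \in \{0,1\}$, we obtain $E_i$ from $S_i(D_{\mathit{eq}})$ by replacing
$\halt(m)$ with
\[ \kw{if}\ f(b) = z\ \kw{then}\ \halt(m)\ \kw{else}\ \halt(z). \]
The assumptions in the first loop are trivial for numbers, but not for elements of
an algebra. If they are separated, then $f$ does not lead back to $z$ within $N$
steps. The final test says that it does so after $b+1$ steps, which forces
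$b \geq N$.

\begin{theorem}[Undecidability with Equality]\label{thm:equality}
Strong equivalence of free flowchart schemes with equality is undecidable. This
holds for schemes with one equality test, which is executed at most once.
\end{theorem}

Over finite domains, an equality comes without any test: There is always some
$\ell \geq 1$ with $f^\ell(z) = f^{2\ell}(z)$. We repeat the simulation in rounds
and tag the tests of round $r$ with either $(f^r(z),f^{2r}(z))$ or
$(f^{2r}(z),f^r(z))$. As pairs of terms, all tags differ, which keeps the scheme
free. In round $\ell$, the two tags denote the same pair of elements. In this
round, a single run can thus enforce disequalities and read the length of its first
loop a second time. The same device prevents a run from staying in one round
forever.

\begin{theorem}[Undecidability over Finite Domains]\label{thm:finite}
For free flowchart schemes without equality, it is undecidable whether a scheme
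halts under all finite interpretations. Finite equivalence of such schemes is
undecidable, even if one of them is $\halt(z)$.
\end{theorem}

\section{A Decidable Fragment}

We now turn to strong equivalence of flowchart schemes without equality. For
programs $D$ without procedures, the schemes of Section~\ref{sec:encoding} have the
following form.

\begin{definition}[Clocked Scheme]
A flowchart scheme is \emph{clocked} if it has a variable $t$ such that every test
has $t$ as its first argument, every test is entered only from an assignment
$t := g(t)$, and $t$ is assigned nowhere else.
\end{definition}

Clocked schemes are free. Two of them can share an atom only if they test it at the
same time, so they can be compared in lockstep. Different outcomes are possible
exactly if the two atoms differ, which is a guard of a term program. For the lower
bound, lossy decrements suffice, because a reset program gains nothing from smaller
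counters. The proof is in Appendix~\ref{app:fragment}.

\begin{theorem}[Complexity of Free Flowchart Schemes]\label{thm:clocked}
Strong equivalence of clocked schemes is decidable and Ackermann-hard. In
particular, strong equivalence of free flowchart schemes is Ackermann-hard.
\end{theorem}

\section{Related Work}

Strong and finite equivalence of flowchart schemes are undecidable in
general~\cite{LPP70}. The repeated reading of a predicate in our proof of
Theorem~\ref{thm:finite} follows the simulation of two-head automata in that work.
Strong equivalence is decidable for progressive schemes~\cite{Paterson67}, for
Sabelfeld's through schemes~\cite{Sabelfeld90}, and for deterministic multitape
automata~\cite{HK91}, which correspond to schemes with independent variables. For
structured schemes that are linear, free, and liberal, it is decidable in
polynomial time~\cite{Danicic07}. Theorem~\ref{thm:clocked} shows that no such
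bound extends to all free schemes.

Equivalence is decidable for free monadic recursion schemes~\cite{AMP73} and, by
the equivalence theorem for deterministic pushdown automata~\cite{Senizergues01},
for all monadic ones. Theorem~\ref{thm:recursion} shows that freeness does not
suffice for procedures over several global variables. Xiao and Sun recently proved
that equality of the trees generated by higher-order recursion schemes is
undecidable~\cite{XS26}. In contrast, our schemes are first-order and are compared
under interpretations. Schemes with equality were studied by Chandra and
Manna~\cite{CM72}, and their verification is undecidable in
general~\cite{MMV19}. For free schemes with equality, reachability is trivial,
while equivalence is undecidable by Theorem~\ref{thm:equality}.

The sweep of disequalities is taken from the encoding of numbers in TSL modulo
theories~\cite{FHP22}. That encoding rules out all but the intended paths and is
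therefore far from free. The budget is a standard tool for lossy counter
machines~\cite{Mayr03,Schnoebelen10}. Schmitz and Zetzsche combine a stack with
resets to obtain undecidability~\cite{SZ19}, and our use of recursion is in the
same spirit. M\"uller-Olm, R\"uthing, and Seidl prove
Proposition~\ref{prop:mrs} together with a PSPACE lower bound~\cite{MRS05}.
Disequality programs are term programs over $z$ and $f$, so our reductions also
show that their problem is Ackermann-hard, and undecidable with procedures.

Punishing a wrong move by making two behaviors coincide is known from Defender's
forcing for bisimilarity~\cite{JS08} and from deterministic relations over infinite
words~\cite{LS19}. Benedikt et al.\ similarly let a wrong move annihilate the value
of a polynomial automaton~\cite{BDSW17}. Our contribution is to realize this effect
with one fresh test per step, which preserves freeness, and to detect losses
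without repeating an atom.

\section{Conclusion}

We have shown that strong equivalence of free schemes is undecidable in the
presence of one recursive procedure or one equality test, and that finite
equivalence is undecidable for plain free flowchart schemes. Strong equivalence of
plain free flowchart schemes is Ackermann-hard. Its decidability remains open, and
by Theorem~\ref{thm:clocked}, an undecidability proof would need schemes that are
not clocked. Our result on recursion passes several values back from a call. It
does not cover recursion equations that return a single value.

\begin{thebibliography}{99}
\bibitem{AMP73} Ashcroft, E., Manna, Z., Pnueli, A.: Decidable properties of
monadic functional schemas. J. ACM 20(3) (1973)
\bibitem{BDSW17} Benedikt, M., Duff, T., Sharad, A., Worrell, J.: Polynomial
automata: Zeroness and applications. In: LICS (2017)
\bibitem{CM72} Chandra, A.K., Manna, Z.: Program schemas with equality. In: STOC
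(1972)
\bibitem{Danicic07} Danicic, S., Harman, M., Hierons, R., Howroyd, J., Laurence,
M.R.: Equivalence of linear, free, liberal, structured program schemas is decidable
in polynomial time. Theor. Comput. Sci. 373 (2007)
\bibitem{FHP22} Finkbeiner, B., Heim, P., Passing, N.: Temporal stream logic modulo
theories. In: FoSSaCS (2022)
\bibitem{HK91} Harju, T., Karhum\"aki, J.: The equivalence problem of multitape
finite automata. Theor. Comput. Sci. 78(2) (1991)
\bibitem{JS08} Jan\v{c}ar, P., Srba, J.: Undecidability of bisimilarity by
defender's forcing. J. ACM 55(1) (2008)
\bibitem{LS19} L\"oding, C., Spinrath, C.: Decision problems for subclasses of
rational relations over finite and infinite words. Discrete Math. Theor. Comput.
Sci. 21(3) (2019)
\bibitem{LPP70} Luckham, D.C., Park, D.M.R., Paterson, M.S.: On formalised computer
programs. J. Comput. Syst. Sci. 4(3) (1970)
\bibitem{MMV19} Mathur, U., Madhusudan, P., Viswanathan, M.: Decidable verification
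of uninterpreted programs. Proc. ACM Program. Lang. 3(POPL) (2019)
\bibitem{Mayr03} Mayr, R.: Undecidable problems in unreliable computations. Theor.
Comput. Sci. 297 (2003)
\bibitem{Minsky67} Minsky, M.: Computation: Finite and Infinite Machines.
Prentice-Hall (1967)
\bibitem{MRS05} M\"uller-Olm, M., R\"uthing, O., Seidl, H.: Checking Herbrand
equalities and beyond. In: VMCAI (2005)
\bibitem{Paterson67} Paterson, M.S.: Equivalence Problems in a Model of
Computation. Ph.D. thesis, University of Cambridge (1967)
\bibitem{Sabelfeld90} Sabelfeld, V.K.: An algorithm deciding functional equivalence
in a new class of program schemes. Theor. Comput. Sci. 71(2) (1990)
\bibitem{SZ19} Schmitz, S., Zetzsche, G.: Coverability is undecidable in
one-dimensional pushdown vector addition systems with resets. In: RP (2019)
\bibitem{Schnoebelen10} Schnoebelen, P.: Revisiting Ackermann-hardness for lossy
counter machines and reset Petri nets. In: MFCS (2010)
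\bibitem{Senizergues01} S\'enizergues, G.: $L(A)=L(B)$? Decidability results from
complete formal systems. Theor. Comput. Sci. 251 (2001)
\bibitem{XS26} Xiao, M., Sun, Y.: Tree equivalence of higher-order recursion
schemes is undecidable. arXiv:2610.39678 (2026)
\end{thebibliography}

\appendix

\section{Encoding Counters in Free Schemes}

\subsection{Simulation with a Budget (Proof of Lemma~\ref{lem:budget})}
\label{app:budget}

Consider the sum $\sigma = b+c_1+c_2$ between two simulated instructions on a valid
path. There are three kinds of steps:
\begin{itemize}
\item A simulated increment lowers $b$ by at least one, by Lemma~\ref{lem:sweep},
      and raises $c_i$ by one.
\item A simulated decrement requires $c_i>0$, lowers $c_i$ by at least one, and
      raises $b$ by one.
\item A simulated zero branch lowers $\sigma$ by the current value of $c_i$.
\end{itemize}
Hence, $\sigma$ never grows. If a step preserves $\sigma$, it changes the label and
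the counters $c_1,c_2$ exactly as $M$ does.

For (1), we have $\sigma=N$ initially and $\sigma \geq b \geq N$ at the end. All
steps therefore preserve $\sigma$, and the path follows the computation of $M$ to
a stop instruction.

For (2), let $N$ be the maximum of $c_1+c_2$ in the finite computation of $M$. We
follow this computation and let every $\dec$ subtract exactly one. This maintains
$b = N-c_1-c_2$. In particular, $b \geq 1$ holds before every increment, so the
path is valid by Lemma~\ref{lem:sweep}. The variables $b,c_1,c_2$ stay at most $N$,
and in $\dec(y)$ the values assigned to $j$ stay below $y$. As $M$ clears its
counters, the path ends with $b=N$. \qed

\subsection{Merging Runs (Proofs of Lemma~\ref{lem:merge} and
Theorem~\ref{thm:translation})}\label{app:merge}

We start with Lemma~\ref{lem:merge}(1). The variable $m$ occurs neither in the
translated assignments nor in the tests for choices. The code for an assumption
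changes only $t$ and $m$, and both of its branches lead to the same node. By
induction on the number of steps of $D$, the two runs thus follow the same path
$\pi$ and agree on all other variables. Moreover, a variable of $D$ that holds $n$
on $\pi$ holds the value of $f^n(z)$ in both runs.

If the runs agree on $m$ before the code for an assumption, they take the same
branch and agree on $m$ afterwards. If the assumption is not separated, both
branches assign the same element, so the runs agree on $m$ afterwards in any case.
After its initialization, $m$ is assigned nowhere else. Hence, a single assumption
that is not separated makes the final values of $m$ equal.

For Lemma~\ref{lem:merge}(2), number the choices and assumptions on $\pi$ by
$i=1,2,\dots$. The $i$-th of them is tested with $t=g^i(z)$. These elements are
pairwise different, so we can define the relations $p(g^i(z),\cdot)$ one after the
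other. We maintain that both runs follow $\pi$ and that their values $m_0,m_1$ of
$m$ differ. Initially, this holds since $z \neq g(z)$. For a choice, we make
$p(g^i(z),\cdot)$ constantly true or false, as $\pi$ requires. For an assumption
$e \neq e'$, we make it true on $m_0$ only. Then $S_0(D)$ assigns $\hat e$ and
$S_1(D)$ assigns $\hat e'$. These values differ because the assumption is
separated. All other values of $p$ are arbitrary. \qed

\medskip
Next, we prove Theorem~\ref{thm:translation}. On every path of either scheme, the
$i$-th test has the first argument $g^i(z)$. Thus, no atom is tested twice and both
schemes are free. Suppose that they disagree under some interpretation. By
Lemma~\ref{lem:merge}(1), they follow the same path of $D$, so both halt and their
outputs differ. All assumptions on this path are then separated, and the path is
valid. Conversely, the assumptions on a valid path to $\halt$ are separated in the
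term algebra. By Lemma~\ref{lem:merge}(2), the schemes disagree under some Herbrand
interpretation. \qed

\section{Undecidability of Free Scheme Equivalence}\label{app:undecidability}

Throughout this section, $M$ is a two-counter machine. In each case, we compute two
free schemes from $M$ that are equivalent if, and only if, $M$ does not stop. The
theorems then follow from Proposition~\ref{prop:minsky}.

\subsection{Recursion (Proof of Theorem~\ref{thm:recursion})}

On a path of $D_{\mathit{rec}}$ to $\halt$, the first $N$ calls of $R$ take the
then-branch and the next call takes the else-branch, for some $N \geq 0$. Every $N$
is possible. The path enters $\Sim(M)$ with $b=N$ and $c_1=c_2=0$, and leaves it
with some value $b=n$. The variable $k$ does not occur in $\Sim(M)$ and is still
$0$. The $N$ pending calls then assume $0 \neq n,\ \dots,\ N-1 \neq n$.

Hence, the path is valid exactly if its part in $\Sim(M)$ is valid and $n \geq N$.
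By Lemma~\ref{lem:budget}, such a path exists if, and only if, $M$ stops. By
Theorem~\ref{thm:translation}, the schemes $S_0(D_{\mathit{rec}})$ and
$S_1(D_{\mathit{rec}})$ are as required. \qed

\subsection{Equality (Proof of Theorem~\ref{thm:equality})}

For $n \in \mathbb{N}$, let $C_n$ be the algebra whose domain is the disjoint union
of $\{0,\dots,n\}$ and $\{1',2',\dots\}$. The constant $z$ denotes $0$. On the
first part, $f$ adds one modulo $n+1$ and $g$ is constantly $1'$. On the second
part, $f$ is the identity and $g(i')=(i+1)'$. In $C_n$, the elements
$z,g(z),g^2(z),\dots$ are pairwise different, and $f^{n+1}(z)=z$.

\paragraph{Freeness.}
Consider a path of $E_0$ or $E_1$. If it takes the true branch of the equality test
while $b$ holds the term $f^n(z)$, choose the algebra $C_n$. Otherwise, choose the
term algebra, in which $f(b)=z$ is false. In both cases, let $p(g^i(z),\cdot)$ be
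constantly equal to the outcome of the $i$-th test of $p$ on the path. The run
under this interpretation extends the path.

\paragraph{Correctness.}
Suppose that $E_0$ and $E_1$ disagree under an interpretation. By
Lemma~\ref{lem:merge}(1), they follow the same path $\pi$ of $D_{\mathit{eq}}$ and
agree on $b$. Thus, both reach the equality test, both find it true, and their
values of $m$ differ. Consequently, all assumptions on $\pi$ are separated and
$\pi$ is valid. Let $N$ be the number of iterations of the first loop, and let $n$
be the final value of $b$ on $\pi$. In the interpretation, we have $f^i(z) \neq z$
for $1 \leq i \leq N$, whereas $f^{n+1}(z)=z$. Hence $n \geq N$, and $M$ stops by
Lemma~\ref{lem:budget}(1).

Conversely, suppose that $M$ stops. Take $N$ and the path from
Lemma~\ref{lem:budget}(2), and precede it by $N$ iterations of the first loop.
Every assumption on the resulting path compares two different numbers in
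$\{0,\dots,N\}$ and is therefore separated in $C_N$. By Lemma~\ref{lem:merge}(2),
$C_N$ extends to an interpretation under which both runs reach the equality test
with $b=f^N(z)$ and different values of $m$. The test is true in $C_N$, so the
outputs differ. \qed

\subsection{Finite Domains (Proof of Theorem~\ref{thm:finite})}

We use additional variables $u,v,s,s',k$ and predicates $a,d,h,q$. The statement
$\require \varphi$ is a test that leads to $\halt(z)$ unless the literal $\varphi$
holds. We define two fragments:
\begin{align*}
\tick:\quad & s := f(s);\ s' := f(f(s'));\\
            & \require q(u,s,s');\ \require \neg q(u,s',s)\\[2pt]
\differ(x,y):\quad & \tick;\ \require d(u,v,s,x);\ \require \neg d(v,u,s,y).
\end{align*}
We obtain $\Sim'(M)$ from $\Sim(M)$ by replacing every assignment $x := e$ with
$x := \hat e$, every assumption $x \neq y$ with $\differ(x,y)$, and every choice
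with $\tick$ followed by a branch on $a(u,s)$. The scheme $T$ repeats the following
\emph{round} forever:
\begin{align*}
& u := f(u);\ v := f(f(v));\ \text{set } s,s',b,c_1,c_2,k \text{ to } z;\\
& \kw{while}\ h(u,v,b)\ \kw{do}\ \{\, \tick;\ b := f(b) \,\};\\
& \Sim'(M);\\
& \kw{while}\ h(v,u,k)\ \kw{do}\ \{\, \differ(k,b);\ k := f(k) \,\}.
\end{align*}
Whenever $T$ halts, it outputs $z$. It thus suffices to show that $T$ is free, and
that it diverges under some finite interpretation if, and only if, $M$ stops.

\paragraph{Freeness.}
Write $n$ for $f^n(z)$. In round $r \geq 1$, we have $u=r$ and $v=2r$. The $i$-th
tick of this round tests $q(r,i,2i)$ and $q(r,2i,i)$. It may be followed by
$a(r,i)$, or by $d(r,2r,i,x)$ and $d(2r,r,i,y)$ for some $x,y$. The two loop
conditions test $h(r,2r,n)$ and $h(2r,r,n)$, respectively, for increasing $n$. The
pairs $(1,2),(2,4),(3,6),\dots$ and their reversals are pairwise different. Hence,
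no path tests an atom twice.

\paragraph{Divergence implies that $M$ stops.}
Let $T$ diverge under a finite interpretation. The sequence $f^n(z)$ is ultimately
periodic. For a sufficiently large multiple $\ell \geq 1$ of its period, we have
$f^\ell(z)=f^{2\ell}(z)$. No round can pass its $\ell$-th tick, since $s=s'$ makes
the two requirements contradictory. Every cycle within a round contains a tick,
because the code for each instruction of $M$ other than ``stop'' and the loop of
$\dec$ contain a choice. Therefore, the run completes every round.

In round $\ell$, the variables $u$ and $v$ hold the same element. This has two
consequences. First, $\differ(x,y)$ can be passed only if $x$ and $y$ hold
different elements, and hence represent different numbers. Second, both while loops
make the same number $N$ of iterations, namely the least $n$ for which
$h(u,u,f^n(z))$ is false. The round thus follows a valid path through $\Sim(M)$
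that starts with $b=N$ and $c_1=c_2=0$. By the last loop, the final value of $b$ is
not in $\{0,\dots,N-1\}$. By Lemma~\ref{lem:budget}(1), $M$ stops.

\paragraph{If $M$ stops, then $T$ can diverge.}
Take $N$ and the path from Lemma~\ref{lem:budget}(2). The \emph{intended round}
iterates the first loop $N$ times, follows this path, and iterates the last loop
$N$ times. Let $L$ be its number of ticks, and let $K=2L+N+1$. We take the domain
$\{0,\dots,K\}$ with $z=0$ and $f(n)=\min(n+1,K)$. The predicates ignore the
arguments in which $u$ and $v$ are passed:
\begin{itemize}
\item $h(\cdot,\cdot,n)$ holds if $n<N$.
\item $q(\cdot,n,n')$ holds if $n<n'$.
\item $a(\cdot,i)$ holds if the $i$-th tick of the intended round belongs to a
      choice that takes its true branch.
\item $d(\cdot,\cdot,i,n)$ holds if the $i$-th tick of the intended round belongs
      to some $\differ(x,y)$ in which $x$ holds $n$.
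\end{itemize}
In all other cases, they are false. In the intended round, all variables other than
$u$ and $v$ stay below $K$, so $f$ acts on them as the successor function. The
$i$-th tick is passed because $i<2i$. Every $\differ(x,y)$ is passed because its
operands are different numbers; in the last loop, they satisfy $k<N=b$. By
induction on the number of steps, every round is the intended round, and $T$
diverges. \qed

\section{A Decidable Fragment (Proof of Theorem~\ref{thm:clocked})}
\label{app:fragment}

\paragraph{Lower bound.}
Given a reset program $Z$, we replace every decrement of a counter $x$ by
$\dec(x)$. This yields a disequality program $D$ of linear size without
procedures. By Lemma~\ref{lem:sweep}, every execution of $Z$ gives a valid path of
$D$. Conversely, consider a valid path of $D$. By induction on its length, $Z$ can
execute the corresponding instructions with counter values that are at least those
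of $D$. Increments and resets preserve this property, and a valid $\dec(x)$
requires $x \geq 1$ and subtracts at least one.

Thus, $Z$ can reach $\halt$ if, and only if, $D$ has a valid path to $\halt$. The
schemes $S_0(D)$ and $S_1(D)$ are clocked, so the lower bound follows from
Theorem~\ref{thm:translation} and Proposition~\ref{prop:reset}.

\paragraph{Decidability.}
It suffices to consider Herbrand interpretations. Indeed, given any interpretation,
the Herbrand interpretation with the same true atoms has the same runs, and equal
output terms have equal values.

A \emph{position} of a scheme is a test, a halting node, or a special symbol
$\bot$. From the entry node, and from each outcome of a test, the scheme executes a
fixed sequence of assignments up to the next test or halting node. If it instead
enters a cycle without tests, we let it move to $\bot$. A position is \emph{live}
if it is $\bot$ or if an infinite path of the control graph starts in it.

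Given two clocked schemes, we build a term program over disjoint copies of their
variables, all initialized to $z$. Its main nodes are pairs of positions. It first
moves both schemes to their first positions and then proceeds as follows:
\begin{itemize}
\item If both positions are tests, both schemes move to their next positions. Equal
      outcomes are always allowed. Different outcomes are allowed if the predicate
      symbols differ. Otherwise, they are allowed under a guard
      $\tau_i \neq \tau'_i$ on corresponding arguments, with one edge for each $i$.
\item If exactly one position is a test, this scheme moves on with either outcome.
\end{itemize}
The $n$-th test of either scheme has the first argument $g^n(z)$. Hence, the only
constraint that a Herbrand interpretation places on the two runs is that their
$n$-th tests have equal outcomes if they test the same atom. The executions of the
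term program therefore correspond exactly to the pairs of runs.

It follows that the schemes are inequivalent if, and only if, the term program
reaches (i) two halting nodes with different output terms, or (ii) a halting node
paired with a live position. In case (ii), every infinite continuation from the
live position is realizable, because its atoms have time stamps that neither scheme
has used. We decide (i) by applying Proposition~\ref{prop:mrs} to the equation
between the two outputs. We decide (ii) by applying it to $z=g(z)$, which holds at
a node exactly if the node is unreachable. \qed

\end{document}
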